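\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Gr}{\mathrm{Gr}}
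\newcommand{\DR}{\mathrm{DR}}
\newcommand{\MHM}{\mathrm{MHM}}
\DeclareMathOperator{\HRH}{HRH}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cone}{cone}

\title[Characterizations of the Hodge rational homology level]{A Short Proof of the Local Characterizations of the Hodge Rational Homology Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dirks, Olano and Raychaudhury characterized the invariant $\HRH(Z)$ of a complex variety $Z$ in three ways: by local cohomology modules, by local cohomology at points, and by the cohomology of links. We give a short proof of their theorem from the basic formalism of mixed Hodge modules. It rests on one observation. Since a localization has no torsion, a step of the Hodge filtration that is supported on a closed subset is unchanged by taking local cohomology along that subset. The same observation gives partial Poincar\'e duality, and its converse, under weaker hypotheses.
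\end{abstract}

\maketitle

\section{Introduction}

On a smooth complex variety of dimension $d$, the fundamental class identifies $H^{d-i}$ with the dual of $H^{d+i}_c$. This remains true, with rational coefficients, on a rational homology manifold. On other singular varieties it may survive on a part of the Hodge filtration. Dirks, Olano and Raychaudhury \cite{DOR} introduced an invariant that measures this, and Park and Popa \cite{PP} studied an equivalent condition under the name $D_k$. The aim of this note is to simplify the proof of the main theorem of \cite{DOR}, which is Theorem~\ref{thm-main} below.

Varieties are reduced, separated and of finite type over $\CC$. If $Z$ has pure dimension $d$, its Du Bois complexes come with duality morphisms
\[ \phi^p\colon \DB_Z^p\to \mathbb D_Z(\DB_Z^{d-p})[-d], \]
where $\mathbb D_Z$ is Grothendieck duality. Their construction is recalled in \S\ref{sec-psi}.

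\begin{definition*}[\cite{DOR}]
The \emph{Hodge rational homology level} $\HRH(Z)$ is the supremum of the integers $k\geq -1$ such that $\phi^p$ is a quasi-isomorphism for $0\leq p\leq k$.
\end{definition*}

\noindent\textbf{An application of HRH level.}
The invariant controls Poincar\'e duality as follows.

\begin{introtheorem}[Partial Poincar\'e duality]\label{thm-pd}
Let $Z$ have pure dimension $d$. If $\HRH(Z)\geq k$, then for every $i$ the natural maps
\[ F^{d-k}H^{d-i}(Z)\to F^{d-k}\IH^{d-i}(Z)\to F^{-k}\bigl(H^{d+i}_c(Z)^\vee\bigr) \]
are isomorphisms. Conversely, suppose that the composition is an isomorphism for every $i$, and that $\HRH(Z\setminus Y)\geq k$ for some finite set $Y$. Then $\HRH(Z)\geq k$.
\end{introtheorem}

In \cite[Thm.~A]{DOR}, $Z$ is assumed to embed in a smooth variety. For the converse it is also assumed there to be proper, and to be a rational homology manifold outside a finite set.

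\medskip

\noindent\textbf{Characterizations of HRH level.}
We index the Hodge filtration of a Hodge module as for right $\Dmod$-modules. Put $\epsilon_k=1$ for $k\geq0$ and $\epsilon_{-1}=0$.

\begin{introtheorem}[{\cite[Thm.~D]{DOR}}]\label{thm-main}
Let $Z$ have pure dimension $d$ and let $k\geq-1$. Each of the following conditions is equivalent to $\HRH(Z)\geq k$.
\begin{enumerate}
\item\label{c1} Given a closed embedding of $Z$ in a smooth variety $X$ of dimension $n=d+c$,
\[ F_{k-n}W_{n+c}\cH^c_Z(\shO_X)=F_{k-n}\cH^c_Z(\shO_X)\quad\text{and}\quad F_{k-n}\cH^q_Z(\shO_X)=0\ \text{ for } q>c. \]
\item\label{c2} For every point $x\in Z$,
\[ \dim F^{d-k}H^i_{\{x\}}(Z)=\begin{cases}0& i<2d,\\ \epsilon_k& i=2d.\end{cases} \]
\item\label{c3} Given a Whitney stratification of $Z$, the link $L_S$ of every stratum $S$ satisfies
\[ \dim F^{e-k}\widetilde H^{i-1}(L_S)=\begin{cases}0& i<2e,\\ \epsilon_k& i=2e,\end{cases}\qquad\text{where } e=d-\dim S. \]
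\end{enumerate}
\end{introtheorem}

If $Z$ has no embedding as in \eqref{c1}, that condition is to be tested on an open cover.

\begin{remark*}
We have corrected two slips of indexing in the printed statement. First, \cite[Thm.~D(3)]{DOR} has $H^i$ in place of $\widetilde H^{i-1}$. Since $L_S$ has real dimension $2e-1$, the shift is necessary, and it does appear in \cite[Thm.~5.6]{DOR}. We use the convention $\widetilde H^{-1}(\emptyset)=\QQ$. Second, for $k=-1$ the dimension in top degree is $0$ rather than $1$.
\end{remark*}

\noindent\textbf{Method and earlier work.}
The proof in \cite{DOR} passes from sheaves to points by means of \cite[Lem.~1.8]{DOR}, which says that the vanishing of $F_m$ can be tested on costalks. One direction of that lemma is deduced from the theorem of Chen and Dirks \cite{CD} on $V$-filtrations in higher codimension. The other uses an induction on dimension and a spectral sequence. Links are then treated by non-characteristic restriction to a normal slice. The later paper \cite{CDO} quotes the same lemma.

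None of these steps is needed here. Lemma~\ref{lem-key} says that if $F_mM$ is supported on $Y$, then local cohomology along $Y$ does not change $F_mM$. The reason is that a module on which a function is invertible has no sections supported on the zeros of that function. Taking $Y$ to be a point gives one direction of the costalk test. Taking $Y$ to be the support of $F_mM$ itself gives the other direction in one step. For links, we restrict to the stratum instead of a slice, so that only variations of mixed Hodge structure have to be evaluated at a point.

The result closest to Lemma~\ref{lem-key} is Park's \cite[Lem.~3.4]{Park}, that direct images preserve the vanishing of $F_m$. It implies our lemma and contains Lemma~\ref{lem-global}. Park also reduces to the complement of a divisor, and then passes to a graph embedding. What we add is the argument by torsion, and its application to the support of $F_mM$.

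We keep two ingredients of \cite{DOR}, with proofs. One is the standard comparison of $F_m$ with the graded de Rham complex (\cite[Lem.~1.6]{DOR}; see \cite{Burke} for a refinement). The other is the use of polarizations in \S\ref{sec-modules}, which goes back to \cite[Lem.~3.5]{CDM}; compare \cite[Prop.~5.2]{PP}. Formula \eqref{eq-link} is \cite[Lem.~5.5]{DOR}, with the sign of the twist corrected, and is credited there to Maxim.

\medskip

\noindent\textbf{Outline.}
Section~\ref{sect-prelim} lists the facts we take from Saito's theory and proves Lemma~\ref{lem-key}. Section~\ref{sect-HRH} proves Theorem~\ref{thm-main}\eqref{c1} in \S\ref{sec-modules}, the other two parts in \S\ref{sec-points}, and Theorem~\ref{thm-pd} in \S\ref{sec-pd}. Section~\ref{sect-example} works out the case of cones.

\section{Preliminaries}\label{sect-prelim}

\subsection{Mixed Hodge modules}
For $M\in D^b(\MHM(Z))$, we write $\cH^aM$ for its cohomology modules and $\mathbf DM$ for its dual. Tate twists satisfy $F_p(M(r))=F_{p-r}M$ and $W_w(M(r))=W_{w+2r}M$. On a point, $F_p=F^{-p}$. The inclusion of a point $x$ is denoted by $i_x$. We use the following foundational facts.

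\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
\item\label{M1} \cite[\S4]{Sai90} The six functors exist, satisfy base change, and lift those on constructible complexes and on $\Dmod$-modules. A closed embedding $i$ with open complement $j$ gives an exact triangle $i_*i^!M\to M\to j_*j^*M\xrightarrow{+1}$. If $j$ is the inclusion of $\{g\neq0\}$ in a smooth variety, the $\Dmod$-module underlying $\cH^a(j_*j^*M)$ is the localization $(\cH^aM)[1/g]$.

\item\label{M2} \cite[\S\S5.1, 5.2]{Sai88} On mixed Hodge modules over a smooth variety, the functors $F_p$ and $\Gr^F_p$ are exact. The functor $\mathbf D$ is exact and changes the sign of weights. A pure module $N$ of weight $w$ is polarizable, so $\mathbf DN\cong N(w)$.

\item\label{M3} \cite[\S\S2.3, 2.4]{Sai88} There are exact functors $\Gr^F_p\DR\colon D^b(\MHM(Z))\to D^b_{\rm coh}(\shO_Z)$, which commute with projective direct images. In a local embedding in a smooth variety $X$, they send a filtered right $\Dmod_X$-module $\cM$ to the complex with $\Gr^F_{p-l}\cM\otimes\bigwedge^lT_X$ in degree $-l$. Locally on $Z$ we have $\mathbb D_Z\Gr^F_p\DR(M)\cong\Gr^F_{-p}\DR(\mathbf DM)$.

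\item\label{M4} \cite[Thm.~3.27, Lem.~2.25]{Sai90} Let $S$ be smooth and connected of dimension $s$. Suppose that the complex underlying $N\in D^b(\MHM(S))$ has locally constant cohomology sheaves. Then $\cH^aN$ is given by a variation of mixed Hodge structure $V^a$, and for $x\in S$,
\[ F_m\cH^aN=\omega_S\otimes F^{-m-s}V^a,\qquad \cH^{a-s}i_x^*N\cong V^a_x,\qquad \cH^{a+s}i_x^!N\cong V^a_x(-s). \]
In particular, $F_m\cH^aN$ is a vector bundle of rank $\dim F_m\cH^{a+s}i_x^!N$.
\end{enumerate}

\subsection{Supports of Hodge pieces}

\begin{definition}
For $M\in D^b(\MHM(Z))$ and $m\in\ZZ$, let
\[ \Sigma_m(M)=\bigcup_{p\leq m}\Supp\Gr^F_p\DR(M). \]
\end{definition}

This set can be computed locally, and is unchanged by direct image under a closed embedding.

\begin{lemma}\label{lem-dr}
If $Z$ is smooth, then $\Sigma_m(M)=\bigcup_a\Supp F_m\cH^aM$. Hence, for any $Z$, the set $\Sigma_m(M)$ is Zariski closed and equals $\bigcup_a\Sigma_m(\cH^aM)$.
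\end{lemma}

\begin{proof}
Represent $M$ by a bounded complex of mixed Hodge modules, and take stalks at a point. The complex $\Gr^F_p\DR(M)$ is an iterated extension of the complexes $\Gr^F_{p-l}M\otimes\bigwedge^lT_Z[l]$ with $l\geq0$. If all $F_m\cH^aM$ vanish, these are acyclic for $p\leq m$, by \ref{M2}. Otherwise, let $p\leq m$ be minimal such that some $F_p\cH^aM$ is nonzero. Then exactly one of these complexes, the one with $l=0$, fails to be acyclic. So $\Gr^F_p\DR(M)$ is not acyclic.
\end{proof}

\begin{lemma}\label{lem-key}
Let $i\colon Y\to Z$ be a closed subvariety containing $\Sigma_m(M)$, with open complement $j$. Then
\[ \Sigma_m(j_*j^*M)=\emptyset\qquad\text{and}\qquad\Sigma_m(i^!M)=\Sigma_m(M). \]
\end{lemma}

\begin{proof}
The question is local, so after a closed embedding we may assume that $Z$ is smooth and affine. Write $\Gamma_Y=i_*i^!$. By Lemma~\ref{lem-dr} and the triangle in \ref{M1}, both assertions follow if
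\begin{equation}\label{eq-key}
F_m\cH^a(\Gamma_YM)\to F_m\cH^aM\quad\text{is an isomorphism for all } a.
\end{equation}

Suppose first that $Y=V(g)$. The sheaf $F_m\cH^a(j_*j^*M)$ is a subsheaf of $(\cH^aM)[1/g]$, and by hypothesis it vanishes on $\{g\neq0\}$. A section of $(\cH^aM)[1/g]$ that vanishes on $\{g\neq0\}$ is zero. So $F_m\cH^a(j_*j^*M)=0$ for all $a$, and \eqref{eq-key} follows from the exactness of $F_m$.

If $Y=V(g_1,\dots,g_r)$, then $\Gamma_Y=\Gamma_{V(g_r)}\circ\dots\circ\Gamma_{V(g_1)}$ by base change. By the first case, each factor in turn leaves the sheaves $F_m\cH^a$ unchanged, and so preserves the hypothesis for the next factor.
\end{proof}

\begin{corollary}\label{cor-points}
We have $\Sigma_m(M)=\emptyset$ if and only if $F_m\cH^ai_x^!M=0$ for all $x\in Z$ and all $a$.
\end{corollary}

\begin{proof}
If $\Sigma_m(M)$ is empty, apply Lemma~\ref{lem-key} to $Y=\{x\}$. If it is not, apply the lemma to $Y=\Sigma_m(M)$, to get $\Sigma_m(i^!M)=Y$. Choose a nonempty, smooth, connected open subset $S\subseteq Y$ on which $i^!M$ has locally constant cohomology sheaves. Some $F_m\cH^a(i^!M)$ is nonzero on $S$. By \ref{M4}, $F_m\cH^{a+\dim S}i_x^!M\neq0$ for $x\in S$.
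\end{proof}

\subsection{The Poincar\'e duality morphism}\label{sec-psi}
From now on $Z$ has pure dimension $d$. Put
\[ A=\QQ^H_Z[d],\qquad M^\dagger=(\mathbf DM)(-d). \]
The involution $\dagger$ exchanges the weights $w$ and $2d-w$, and $\cH^a(M^\dagger)=(\cH^{-a}M)^\dagger$. By \cite[\S4.5]{Sai90}, we have $\cH^aA=0$ for $a>0$, the module $\cH^aA$ has weights at most $d+a$, and $\Gr^W_d\cH^0A=\IC^H_Z$. The projection $\gamma\colon A\to\IC^H_Z$ and a polarization of $\IC_Z^H$ give
\[ \psi\colon A\xrightarrow{\ \gamma\ }\IC^H_Z\cong(\IC^H_Z)^\dagger\xrightarrow{\ \gamma^\dagger\ }A^\dagger. \]
This is an isomorphism over the smooth locus.

By \cite[Thm.~0.2]{Sai00}, $\Gr^F_{-p}\DR(A)\cong\DB^p_Z[d-p]$, which is zero unless $0\leq p\leq d$. By \ref{M3}, $\Gr^F_{-p}\DR(A^\dagger)$ is then $\mathbb D_Z(\DB_Z^{d-p})[-p]$. As in \cite{DOR}, the morphism $\phi^p$ is $\Gr^F_{-p}\DR(\psi)[p-d]$. For $p<0$, its source and target are both zero.

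\section{The Hodge Rational Homology Level}\label{sect-HRH}

\subsection{Basic properties}
Fix $k\geq-1$, and put
\[ m=k-d,\qquad C=\cone(\psi). \]
The complex $A$ lies in degrees $\leq0$ and $A^\dagger$ lies in degrees $\geq0$. The map $\cH^0\psi$ has kernel $W_{d-1}\cH^0A$ and image $W_d\cH^0A^\dagger$. The long exact sequence therefore gives
\begin{equation}\label{eq-coh}
\cH^aC\cong\begin{cases}
\cH^{a+1}A& a\leq-2,\\
W_{d-1}\cH^0A& a=-1,\\
\cH^0A^\dagger/W_d\cH^0A^\dagger& a=0,\\
\cH^aA^\dagger& a\geq1.
\end{cases}
\end{equation}
In particular, $\cH^aC$ has weights less than $d$ for $a<0$, and
\begin{equation}\label{eq-sym}
(\cH^aC)^\dagger\cong\cH^{-1-a}C\quad\text{for all } a.
\end{equation}

\begin{lemma}\label{lem-hrh}
We have $\HRH(Z)\geq k$ if and only if $\Sigma_m(C)=\emptyset$.
\end{lemma}

\begin{proof}
The inequality says that $\Gr^F_{-p}\DR(C)=0$ for all $p\leq k$. By the duality in \ref{M3}, this is equivalent to $\Gr^F_{p-d}\DR(C^\dagger)=0$ for all $p\leq k$, that is, to $\Sigma_m(C^\dagger)=\emptyset$. By \eqref{eq-sym}, $C$ and $C^\dagger$ have the same cohomology modules up to a shift. So $\Sigma_m(C^\dagger)=\Sigma_m(C)$ by Lemma~\ref{lem-dr}.
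\end{proof}

\subsection{Characterization via local cohomology modules}\label{sec-modules}

\begin{proof}[Proof of Theorem~\ref{thm-main}\eqref{c1}]
Let $\iota\colon Z\to X$ be the embedding, and regard modules on $Z$ as modules on $X$. By definition, $\cH^q_Z(\shO_X)=\cH^q\iota_*\iota^!\QQ^H_X[n]$. Dualizing $\QQ_Z^H=\iota^*\QQ_X^H$ gives $A^\dagger\cong\iota^!(\QQ^H_X[n])(c)[c]$, so
\[ \cH^aA^\dagger\cong\cH^{c+a}_Z(\shO_X)(c). \]
The steps $F_m$ and $W_d$ on the left are the steps $F_{k-n}$ and $W_{n+c}$ of $\cH^{c+a}_Z(\shO_X)$. By \eqref{eq-coh}, condition \eqref{c1} thus says that $F_m\cH^aC=0$ for $a\geq0$. By Lemmas~\ref{lem-dr} and~\ref{lem-hrh}, it remains to show that this forces $F_m\cH^aC=0$ for $a<0$.

Let $a<0$ and let $N=\Gr^W_w\cH^aC$ be nonzero, so that $w<d$. By \eqref{eq-sym}, $N^\dagger$ is a subquotient of $\cH^{-1-a}C$, whence $F_m(N^\dagger)=0$. A polarization gives $N^\dagger\cong N(w-d)$. Therefore
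\[ F_mN\subseteq F_{m+d-w}N\cong F_m(N^\dagger)=0. \]
As $F_m$ is exact, $F_m\cH^aC=0$.
\end{proof}

\subsection{Characterization via points and links}\label{sec-points}

\begin{proof}[Proof of Theorem~\ref{thm-main}\eqref{c2}]
By Lemma~\ref{lem-hrh} and Corollary~\ref{cor-points}, $\HRH(Z)\geq k$ if and only if, for every $x$, the morphism $i_x^!\psi$ induces isomorphisms on $F_m=F^{d-k}$ of all cohomology groups. Its source has cohomology $\cH^{i-d}i_x^!A=H^i_{\{x\}}(Z)$, which vanishes for $i>2d$ for dimension reasons. Its target is $(i_x^*A)^\dagger=\QQ(-d)[-d]$. So the condition is that $F^{d-k}H^i_{\{x\}}(Z)=0$ for $i<2d$, and that
\[ t_x\colon H^{2d}_{\{x\}}(Z)\to\QQ(-d) \]
is bijective on $F^{d-k}$. Since $\dim F^{d-k}\QQ(-d)=\epsilon_k$ and $F^{d-k}$ is exact, this is condition \eqref{c2} provided that $t_x$ is surjective.

To check surjectivity, note that $(i_x^!\psi)^\dagger=i_x^*(\psi^\dagger)$. On ordinary cohomology sheaves in degree $-d$, the morphism $\psi^\dagger\colon A\to A^\dagger$ is a map out of $\QQ_Z$, that is, a global section of a sheaf. The germ of this section at $x$ is, up to twist, the transpose of $t_x$. The section is nonzero at every smooth point. The support of a section is closed and the smooth points are dense, so $t_x\neq0$ for every $x$.
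\end{proof}

We now recall the mixed Hodge structure on the cohomology of a link \cite{DS}. Strata are taken to be connected and algebraic. Let $S$ be a stratum of dimension $s=d-e$ and let $x\in S$. After removing $\overline S\setminus S$, we have a closed embedding $i_S\colon S\to Z$, with open complement $j$. Near $x$, the pair $(Z,S)$ is homeomorphic to the product of a ball in $S$ with the cone on $L_S$ and its vertex \cite[Part~I, \S1.4]{GM}. Hence $i_S^*j_*\QQ^H_{Z\setminus S}$ has locally constant cohomology sheaves, and
\[ H^i(L_S)=\cH^i\bigl(i_x^*j_*\QQ^H_{Z\setminus S}\bigr) \]
is a mixed Hodge structure. One gets the same structure from the link of $x$ in an algebraic normal slice. Indeed, the base change map to the slice is a morphism of mixed Hodge structures, and it is bijective by the same product description.

\begin{proof}[Proof of Theorem~\ref{thm-main}\eqref{c3}]
Put $N=i_S^!\QQ^H_Z$, and consider the exact triangle
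\[ N\to\QQ^H_S\to i_S^*j_*\QQ^H_{Z\setminus S}\xrightarrow{+1}. \]
It shows that $N$ has locally constant cohomology sheaves, with $\cH^ai_x^*N\cong\widetilde H^{a-1}(L_S)$. Applying \ref{M4} to $N$ gives
\begin{equation}\label{eq-link}
H^i_{\{x\}}(Z)=\cH^ii_x^!N\cong(\cH^{i-2s}i_x^*N)(-s)\cong\widetilde H^{i-2s-1}(L_S)(-s).
\end{equation}
Thus $F^{d-k}H^i_{\{x\}}(Z)\cong F^{e-k}\widetilde H^{i-2s-1}(L_S)$, and by \ref{M4} the dimension of this space does not depend on $x\in S$. Since $2d-2s=2e$, condition \eqref{c3} for $S$ is condition \eqref{c2} for the points of $S$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\subsection{Application to partial Poincar\'e duality}\label{sec-pd}
Write $H^a(Z,M)$ for the cohomology of the direct image of $M$ to a point.

\begin{lemma}\label{lem-global}
If $\Sigma_m(M)=\emptyset$, then $F_mH^a(Z,M)=0$ for all $a$.
\end{lemma}

\begin{proof}
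Applying Mayer--Vietoris to a finite affine cover, we may assume that $Z$ is affine. Let $j\colon Z\to\overline Z$ be a projective closure. The set $\Sigma_m(j_*M)$ lies in $\overline Z\setminus Z$, and $j_*j^*(j_*M)=j_*M$. So this set is empty, by Lemma~\ref{lem-key}. For $p\leq m$, \ref{M3} now gives
\[ \Gr^F_pH^a(Z,M)=\mathbb H^a\bigl(\overline Z,\Gr^F_p\DR(j_*M)\bigr)=0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pd}]
The maps in the statement arise by applying $F_mH^{-i}(Z,-)$ to $A\to\IC^H_Z\to A^\dagger$. Suppose that $\HRH(Z)\geq k$, so that $\Sigma_m(C)=\emptyset$. The cohomology modules of $\cone(\gamma)$ are the $\cH^aC$ with $a<0$, so $\Sigma_m(\cone(\gamma))$ is empty too. By Lemma~\ref{lem-global}, the first map and the composition are isomorphisms.

For the converse, let $i_Y\colon Y\to Z$ be the inclusion, with complement $j$. The hypotheses say that $F_mH^a(Z,C)=0$ for all $a$, and that $\Sigma_m(C)\subseteq Y$. Lemmas~\ref{lem-key} and~\ref{lem-global} give $F_mH^a(Z,j_*j^*C)=0$ for all $a$. Hence $F_mH^a(Y,i_Y^!C)=0$ for all $a$. As $Y$ is finite, this means that $\Sigma_m(i_Y^!C)=\emptyset$. By Lemma~\ref{lem-key}, $\Sigma_m(C)=\emptyset$.
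\end{proof}

\section{An Example}\label{sect-example}

\subsection{Affine cones}
Let $Z$ be the affine cone over a smooth, connected, polarized projective variety of dimension $d-1\geq1$, with primitive cohomology $P^i$. Let $L$ be the link of the vertex. The Gysin sequence and hard Lefschetz give
\[ H^i(L)\cong P^i,\qquad H^{2d-1-i}(L)\cong P^i(i-d)\qquad(0\leq i\leq d-1). \]
Since $F^{d-k}P^i\subseteq F^{i-k}P^i$, condition \eqref{c3} reduces to $F^{i-k}P^i=0$ for $i>0$. In terms of the Hodge components of primitive cohomology,
\[ \HRH(Z)+1=\inf\{q\mid P^{p,q}\neq0\text{ for some $p$ with } p+q>0\}. \]
This is the description of cones in \cite[Prop.~9.1]{DOR}. For instance, the cone over a smooth quadric surface has $P^1=0$ and $P^2=\QQ(-1)$, so its level is $0$.

\end{document}
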